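# Graph braid groups quasi-isometric to right-angled Artin groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every finite connected graph $\Gamma$ and every $n\ge 7$, we prove that the braid group $B_n(\Gamma)$ is quasi-isometric to a right-angled Artin group if and only if it is isomorphic to one. This gives an explicit classification. The equivalence fails for $n=6$. The main tool is a rigidity theorem for product subcomplexes of CAT(0) cube complexes that needs no assumption on dimension.

## 1. Introduction

The graph braid group $B_n(\Gamma)$ is the fundamental group of the space of $n$-element subsets of a finite connected graph $\Gamma$. Let $V$ be the set of *essential* vertices, those of valence at least three. Suppressing bivalent vertices, and then discarding loops and pendant edges, gives a connected multigraph $\Gamma^e$ with vertex set $V$. Call $\Gamma$ *linear* if $\Gamma^e$ is a path, possibly empty or a single vertex.

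**Previous results.** The problem of deciding which graph braid groups are right-angled Artin groups (RAAGs) goes back to Ghrist [Gh]. Farley and Sabalka solved it for trees [FS]. Kim, Ko and Park proved that, for $n\ge5$, the group $B_n(\Gamma)$ is a RAAG exactly when $\Gamma$ is linear [KKP, Theorems A and B]. Ko, La and Park settled $n=4$ [KLP]. Their obstructions are cohomological and are not quasi-isometry invariants.

An and Oh ask which graph braid groups are *quasi-isometric* to RAAGs [AO, Question 1]. Building on Genevois [Ge], they answer this for hyperbolic graph braid groups. In the non-hyperbolic case, examples and nonexamples are known among $2$-braid groups of trees with loops attached, and among the closely related $4$-braid groups of trees [Oh, AO, AO2]. These groups are two-dimensional.

**New results.** We answer the question for all graphs when $n\ge7$.

**Theorem A.** *Let $\Gamma$ be a finite connected graph and let $n\ge7$. The following are equivalent.*

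1. *$B_n(\Gamma)$ is quasi-isometric to a RAAG.*
2. *$B_n(\Gamma)$ is isomorphic to a RAAG.*
3. *$\Gamma$ is linear.*

The new implication is (1)$\Rightarrow$(3). The bound on $n$ is sharp. Let $T_0$ be the tree with four trivalent vertices, one adjacent to the other three, and six leaves. It is not linear.

**Theorem B.** *The group $B_6(T_0)$, which is not a RAAG, is commensurable with a RAAG.*

Theorem A rests on Theorem C in Section 2, which shows that quasi-isometries preserve certain product subcomplexes together with their factors. Preservation of product regions was known for weakly special square complexes [Oh, Oh2], using Huang's theorem on top-dimensional flats [Hu]. It was also known when both groups are RAAGs [AGM]. Neither result applies here.

Our proof adapts Bowditch's branching argument for top-rank products of trees [Bo2]. We replace top rank by a filling property of the kind used for Morse quasiflats by Huang, Kleiner and Stadler [HKS]. The idea of folding a configuration onto the finitely many standard subcomplexes through one vertex comes from the two-dimensional arguments of [Oh, AO]. Related obstructions for Coxeter groups appear in [CDEK].

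We do not obtain a classification for $2\le n\le6$.

## 2. The product theorem

All CAT(0) cube complexes are uniformly locally finite and carry the $\ell^1$-metric. Write $A\preceq B$ if $A$ lies in a bounded neighbourhood of $B$, and $A\approx B$ if also $B\preceq A$. Let $\mathcal H(A)$ be the set of hyperplanes separating two vertices of $A$. For a set $\mathcal A$ of hyperplanes, let $\mathcal A^\perp$ be the set of hyperplanes crossing every member of $\mathcal A$.

We use the following standard facts about convex subcomplexes [BHS, HS].

- Finitely many that meet pairwise have a common vertex (Helly's property). Two disjoint ones are separated by a hyperplane.
- The gate map $\pi_A$ satisfies $\mathcal H(\pi_A(B))=\mathcal H(A)\cap\mathcal H(B)$. Moreover $\pi_A(B)\approx N_r(A)\cap N_r(B)$ for all large $r$.
- Write $A\le B$ if $\mathcal H(A)\subseteq\mathcal H(B)$, and call $A,B$ *parallel* if equality holds. Then $A\le B$ exactly when $B$ contains a parallel copy of $A$.
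- The parallel copies of $A$ fill a convex subcomplex $A\times A^\perp$, the *parallel set* of $A$, and $\mathcal H(A^\perp)=\mathcal H(A)^\perp$.

Call $A,B$ *orthogonal* if $B\le A^\perp$. Call $A$ *saturated* if $A=A^{\perp\perp}$, or equivalently if $\mathcal H(A)$ has the form $\mathcal A^\perp$. If $A,B$ are saturated, so is $\pi_A(B)$.

A CAT(0) cube complex is *labelled* if it is the universal cover of a compact cube complex whose oriented edges carry labels with two properties: parallel oriented edges have equal labels, and distinct edges leaving a vertex have different labels. Universal covers of compact special cube complexes are examples.

**Lemma 2.1.** *Let $B$ be a convex subcomplex of a labelled complex. The deck transformations that preserve $B\times B^\perp$ and fix the $B$-coordinate act cocompactly on $B^\perp$.*

*Proof.* Suppose a deck transformation sends $(b,p)$ to $(b,q)$. A path is determined by its initial vertex and its labels, so it sends $(b',p)$ to $(b',q)$ for every $b'\in B$. It therefore belongs to the group in question. There are only finitely many deck orbits of vertices. ∎

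Let $P_1\times P_2$ be a convex subcomplex of $X$. A *$\kappa$-tree* in $P_i$ is an infinite leafless tree $T$, isometrically embedded in the $1$-skeleton of $P_i$, such that:

- **(T1)** Every segment of length $\kappa$ contains a branch vertex of $T$.
- **(T2)** If two edges of $T$ are at distance at least $\kappa$, then every hyperplane of $X$ meeting both dual hyperplanes belongs to $\mathcal H(P_{3-i})$.

Here "meeting" means crossing or being equal. The product is *bushy* if, for some $\kappa$, the $\kappa$-trees have coarsely dense union in each $P_i$.

**Theorem C.** *Let $P_1\times P_2\subseteq X$ be a bushy product, let $Y$ be labelled, and let $\phi:X\to Y$ be a quasi-isometry.*

1. *There is a convex product $Q_1\times Q_2\subseteq Y$, with $Q_1^\perp=Q_2$ and $Q_2^\perp=Q_1$, such that $\phi|_{P_1\times P_2}$ is at bounded distance from a product of quasi-isometries $P_i\to Q_i$.*
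2. *If $B\subseteq Y$ is convex and $Q_i\preceq B$, then $B^\perp\preceq Q_{3-i}$.*

## 3. Proof of Theorem C

First, the convex hull of a $\kappa$-tree $T$ lies uniformly close to $T$. Let $z$ be a vertex of the hull and $t\in T$ a nearest vertex. A hyperplane $H$ separating them is dual to an edge $e$ of $T$. The hyperplane dual to the first edge from $t$ towards $e$ does not separate $t$ from $z$, so it crosses $H$. By (T2), $e$ is within $\kappa+1$ of $t$. This bounds the number of such $H$.

Four cyclically ordered points of a median space form a *median rectangle* if each lies between its two neighbours. Equivalently, the alternating sum of the indicator function of every halfspace vanishes on them. Call a map from a product of two sets *additive* if it sends the corners of every rectangle to a median rectangle. Equivalently, the preimage of each halfspace depends on only one coordinate.

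### 3.1. Asymptotic cones

Let $\phi_k:X\to Y$ be $(\lambda,\lambda)$-quasi-isometries, where for now $Y$ need not be labelled. Take $\kappa$-trees $T_i^k\subseteq P_i$, base points in $T_1^k\times T_2^k$, and scales $L_k\to\infty$. The limit of the $\phi_k$ identifies the asymptotic cones of $X$ and $Y$ by a $\lambda$-bilipschitz map. Call the common space $Z$.

It contains $D=T_1\times T_2$, where $T_i=\lim T_i^k$ is a geodesically complete $\mathbb R$-tree that branches at every point. A *rectangle* in $D$ is a product of nondegenerate segments. The words *convex*, *gate* and *isometric* in $Z$ refer to the structure coming from $Y$.

We use the following standard facts about such cones; see [Bo1, Bo2].

- **(Z1)** $Z$ is a complete geodesic median space, bilipschitz to a CAT(0) space. Points have arbitrarily small closed convex neighbourhoods. Gate maps to closed convex sets are $1$-Lipschitz retractions and preserve convexity.
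- **(Z2)** If $A,B$ are disjoint closed convex sets, the inclusion of $\pi_A(B)$ extends to an embedding of $\pi_A(B)\times[0,d]$, where $d=d(A,B)>0$.
- **(Z3)** Every finite set lies in the vertex set of an isometrically embedded finite CAT(0) cube complex with rescaled edges. (Take the generated median subalgebra, repeatedly bisect its hyperplanes using midpoints, and take the closure.)

**Proposition 3.1.** *On every rectangle $R\subseteq D$, the medians coming from $X$ and $Y$ agree, and $R$ is convex. If a closed convex set $C$ misses $R$, then $\pi_R(C)$ lies in a horizontal or vertical segment.*

*Proof.* Fix a plane $F=\ell_1\times\ell_2\subseteq D$ containing $R$.

**Step 1.** *A loop in $F$ with nonzero winding number about $z\in F$ is not null-homotopic in $Z\setminus\{z\}$.*

The gates in $X$ to the hulls of $T_1^k\times T_2^k$ converge to a retraction $Z\to D$. Near any $q\notin D$, one coordinate of this retraction is constant. Indeed, the hull of a ball of radius $s$ lies in the concentric ball of radius $s\dim X$. So some hyperplane $H_k$ separates the $k$-th approximation of a small ball about $q$ from $T_1^k\times T_2^k$. If the $i$-th coordinate varies on this ball, then $H_k$ crosses unboundedly many hyperplanes of $T_i^k$, and $H_k\in\mathcal H(P_{3-i})$ by (T2). This cannot hold for both values of $i$.

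Composing with the projections $T_i\to\ell_i$ gives a retraction $Z\to F$ with one coordinate constant near each point outside $F$. A null-homotopy missing $z$ misses a neighbourhood of $z$. After retraction, it meets that neighbourhood within countably many lines. But the winding number forces it to cover a neighbourhood of $z$ in $F$.

**Step 2.** Call an isometrically embedded copy of an $\ell^1$-product $[0,a]\times[0,b]$, with $a,b>0$, a *chart* if it lies in $F$. By invariance of domain, its interior is the region of $F$ enclosed by its boundary.

*Every chart $S$ is convex. The gate in $S$ of a disjoint closed convex set lies in an axis-parallel segment of $S$.*

The interval between opposite corners of $S$ is a product $I\times J$ of median intervals, and $S=\alpha\times\beta$ for geodesics $\alpha\subseteq I$, $\beta\subseteq J$. If $I\ne\alpha$, some geodesic $\alpha'\subseteq I$ with the same endpoints misses an interior point of $\alpha$. Since $I$ is contractible, we can fill $\partial S$ using $\alpha'\times\beta$ and homotopies in $I\times\partial\beta$. This filling misses an interior point of $S$, contrary to Step 1. Thus $I=\alpha$, and likewise $J=\beta$.

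If the second assertion failed, the gate would contain a subchart $S'$. By (Z2), $S'$ would be a face of an embedded three-dimensional box. The other five faces would contradict Step 1.

**Step 3.** *Outside a locally finite subset of $F$, every point is interior to a chart.*

Subdivide the boundary of a large rectangle finely, and apply (Z3) to the subdivision points to obtain a complex $\Delta$. By a small homotopy, the boundary becomes an edge loop of $\Delta$, which is null-homotopic in the $2$-skeleton $\Delta^{(2)}$. By Step 1, a slightly smaller open rectangle $O$ lies in $\Delta^{(2)}$.

Let $z\in O$ be a point that is not a vertex of $\Delta$. A small neighbourhood of $z$ in $\Delta^{(2)}$ is a book with finitely many pages. The plane $F$ meets each open page in a closed set, which is also open by invariance of domain. So near $z$, the surface $F$ is a union of pages, necessarily two. Two pages contain a chart centred at $z$.

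**Step 4.** *In the interior of a chart $S$, the coordinate lines of $F$ are axis-parallel in $S$.*

Let $I=I_1\times\{z_2\}$ be a short segment centred at an interior point $z$. Since $T_2$ branches at $z_2$, there is a rectangle $\Omega=I_1\times J\subseteq D$ meeting $F$ exactly in its side $I$. By Step 2 and (Z1), each point of $\Omega\setminus I$ has a neighbourhood that $\pi_S$ maps into an axis-parallel segment. Hence $\pi_S(\Omega)$ has empty interior, and the loop $\pi_S(\partial\Omega)$ has winding number zero about every point off it.

It follows that the images of the other three sides cover $I$, since otherwise the winding number would jump across $I$. If $J$ is short, the images of the two short sides stay away from $z$. By compactness, the image of the remaining side lies in finitely many axis-parallel segments. Thus, near $z$, the segment $I$ lies in the two axes of $S$ through $z$.

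The same holds for the vertical segment through $z$. The four coordinate half-lines of $F$ at $z$ therefore begin along the four half-axes of $S$. Their cyclic order is preserved, so opposite ones correspond to opposite ones. This proves the claim. In particular, the two medians agree on small rectangles about $z$.

**Step 5.** Call a rectangle of $F$ *faithful* if the two medians agree on it. After reparametrizing its factors, a faithful rectangle is a chart, so it is convex.

The union of two faithful rectangles sharing a full side is faithful. Its inclusion is additive, because alternating sums add. A coordinate segment crossing the common side consists of two convex segments meeting only at their common endpoint, so it is geodesic. Hence the indicator of each halfspace depends monotonically on one coordinate, and the medians agree.

By compactness, every rectangle avoiding the exceptional set of Step 3 is faithful. By continuity, it suffices that its interior avoids this set. Finally, cut $R$ along coordinate lines through its finitely many exceptional points. This shows that $R$ is faithful, and Step 2 gives the remaining assertions. ∎

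**Remark 3.2.** Applied within $P_i$, the argument of Step 1 shows that the retraction from its cone to $T_i$ is locally constant off $T_i$. So this cone has cut points. Consequently $P_i$ is not quasi-isometric to a product of two unbounded cube complexes.

### 3.2. Bounded error

**Lemma 3.3.** *Put $\varepsilon=1/(10\lambda)$. There is a constant $r$ with the following property. Let $\phi:X\to Y$ be a $(\lambda,\lambda)$-quasi-isometry. Let $x$ be the centre of a square of side $2L$ in a product of $\kappa$-trees, where $L$ is a power of $2$. If a convex subcomplex $C\subseteq Y$ passes within $\varepsilon L$ of the images of two opposite corners, then $d(\phi(x),C)\le r$.*

*Proof.* By iteration, it suffices to prove the following for $L$ above a uniform bound: $C$ passes within $\varepsilon L/2$ of the images of the corners of the concentric square of side $L$.

Otherwise, take the cone of a sequence of counterexamples at scales $L$. We obtain a rectangle $R=[-1,1]^2$ and a closed convex set $C_\omega$. The convex set $\pi_R(C_\omega)$ comes within $X$-distance $1/10$ of two opposite corners, so it contains $[-1/2,1/2]^2$. By Proposition 3.1, $C_\omega$ meets $R$. Then $\pi_R(C_\omega)=C_\omega\cap R$, so $C_\omega$ contains $[-1/2,1/2]^2$. This is a contradiction. ∎

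*Proof of Theorem C.* Let $\Sigma_i\subseteq P_i$ be the coarsely dense set of branch vertices of $\kappa$-trees. For each $a\in\Sigma_i$, choose three rays diverging at $a$ in a $\kappa$-tree. Let $a^1,a^2,a^3$ be their points at distance $L$ from $a$, where $L$ is a large power of $2$. For $s\ne t$, the points $(a^s,b^s)$ and $(a^t,b^t)$ are opposite corners of a square centred at $(a,b)$. Estimates $o(L)$ are taken along an ultrafilter.

**Splitting.** Restrict $a,b$ to finite subsets of $\Sigma_1,\Sigma_2$. Consider the finite grid $y_{uv}=\phi(u,v)$, where $u$ ranges over the $a^s$ and $v$ over the $b^t$. In the cone, all the points $(a,b)$ become one point $(o,o)$. By Proposition 3.1, the points $(o,o),(u,o),(u,v),(o,v)$ form a median rectangle. So the limiting grid is additive.

Call a hyperplane *bad* if its partition of the grid depends on both $u$ and $v$. It then separates a corner of some rectangle of the grid from both neighbouring corners. Hence there are $o(L)$ bad hyperplanes. The other hyperplanes separating grid points form families $\mathcal A_1,\mathcal A_2$, according to the coordinate on which they depend. Every member of one family crosses every member of the other.

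Taking successive gates of combinatorial hyperplanes gives a convex $C_1$ with $\mathcal H(C_1)=\mathcal A_2^\perp$. Put $C_2=C_1^\perp$, so that $\mathcal A_i\subseteq\mathcal H(C_i)$. A hyperplane separating a grid point from $C_1\times C_2$ is bad. Otherwise it would separate the whole grid from $C_1\times C_2$, so it would cross all of $\mathcal A_2$ and belong to $\mathcal H(C_1)$.

Fix $u_0,v_0$. Let $c_u$ be the gate of $y_{uv_0}$ in $C_1$, and $d_v$ the gate of $y_{u_0v}$ in $C_2$. Only bad hyperplanes separate $y_{uv}$ from $(c_u,d_v)$. For suitable $L$, these points are therefore within $\varepsilon L$ of each other.

By Lemma 3.3, $\phi(a,b)$ is within $r$ of the interval between any two of the three points $(c_{a^s},d_{b^s})$. It is thus within $3r$ of their median. The first coordinate of this median depends only on $a$, and the second only on $b$.

So $\phi$ is within $3r$ of an additive map on every finite subproduct of $\Sigma_1\times\Sigma_2$. By local finiteness and a diagonal argument, the same holds on all of $\Sigma_1\times\Sigma_2$. The hull of the image of this additive map is a product $Q_1\times Q_2$, and the map splits accordingly. In particular $\phi(P_i)\preceq Q_i$.

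**Reverse inclusions.** Fix $(a,b)\in\Sigma_1\times\Sigma_2$. Let $\psi$ be a self-quasi-isometry of $X$ that moves the points of $\{a\}\times P_2$ by a bounded amount. We claim that $d(\psi(a,b),P_1\times\{b\})$ is bounded in terms of the quasi-isometry constants alone.

By Proposition 3.1, all but $o(L)$ hyperplanes have vanishing alternating sum on
$$(a,b),\quad \psi(a^s,b),\quad \psi(a^s,b^s),\quad (a,b^s).$$
Thus, with $o(L)$ exceptions, a hyperplane separating the last two points crosses $L-o(L)$ hyperplanes of the tree segment from $b$ to $b^s$. It then lies in $\mathcal H(P_1)$ by (T2). Hence $\psi(a^s,b^s)$ is within $o(L)$ of $P_1\times\{b^s\}$. By Lemma 3.3, $\psi(a,b)$ is within $r$ of each of the three convex sets $P_1\times[b^s,b^t]$. It is therefore within $3r$ of their intersection $P_1\times\{b\}$, proving the claim.

Now let $B\subseteq Y$ be convex with $\phi(P_2)\preceq B$. Apply the claim to $\psi=\phi^{-1}\gamma\phi$, for all $\gamma$ in the group of Lemma 2.1. It shows that the orbit of $\phi(a,b)$ stays near $\phi(P_1)$. Hence $B^\perp\preceq\phi(P_1)$. The same holds with the indices exchanged.

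Replace $Q_1$ by $Q_2^\perp$, and then $Q_2$ by $Q_1^\perp$. Now $\phi(P_i)\approx Q_i$, and both assertions follow. ∎

## 4. Blocks in configuration spaces

In Sections 4–6, $\Gamma$ has no bivalent vertices, $|V|\ge2$, and $n\ge7$.

We use Świątkowski's compact nonpositively curved cube complex $S_n(\Gamma)$, whose fundamental group is $B_n(\Gamma)$ [Sw, CL]. Its vertices are *states*: distributions of $n$ indistinguishable particles among the edges and essential vertices, with at most one on each vertex. For a half-edge $h$ at $v\in V$, belonging to the edge $e(h)$, there are two *moves*. The move $h^+$ transfers a particle from $v$ to $e(h)$, and $h^-$ is its inverse. Available moves span a cube when they occur at distinct vertices and together remove no more particles from an edge than it holds.

The universal cover $X$ is labelled by moves. Each hyperplane lies *at* a vertex of $V$, and distinct hyperplanes at the same vertex are disjoint. The *support* of a subcomplex is the set of vertices at which it has hyperplanes.

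Let $f_h:X^{(0)}\to\mathbb Z$ change by $\pm1$ under $h^\pm$ and be unchanged under all other moves. Normalize these functions so that an edge of $\Gamma^e$ with ends $h,\bar h$ holds exactly $f_h+f_{\bar h}$ particles.

Let $U\subsetneq V$ be nonempty and connected in $\Gamma^e$. Let $\partial U$ be the set of half-edges $h$ at $U$ with $\bar h$ at $V\setminus U$. Choose a vertex $p\in X$ and a vector $m\in\mathbb Z^{\partial U}$ with
$$-f_{\bar h}(p)\le m_h\le f_h(p).$$
The *block on $U$* through $p$ with vector $m$ is spanned by the vertices reached from $p$ by moves at $U$ that keep every $f_h\ge m_h$. Blocks are analogues of the legal-pair subcomplexes of [AOP].

The *particles of the block* are those on $U$, those on edges whose essential ends all lie in $U$, and $f_h-m_h$ of those on $e(h)$ for each $h\in\partial U$. Their number $j$ is the *level*. It equals $N_U-\sum_h m_h$ for a constant $N_U$.

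Let $\Gamma_U$ consist of $U$ and its incident edges, with the edges leading to $V\setminus U$ made pendant. Adding stationary particles gives a local isometry $S_j(\Gamma_U)\to S_n(\Gamma)$, and the block is a lift of it. Thus blocks are convex.

A block $K$ of positive level has support $U$, and $m_h=\min_K f_h$. Write $m(K)$ for its vector and $\delta_h$ for the standard basis vectors. Support and level are monotone under inclusion of such blocks.

**Lemma 4.1.** *Let $A\subseteq X$ be convex with support $W\ne\varnothing$. Then $A^\perp$ is the product of one block on each component of $V\setminus W$, with $m_h=-\min_A f_{\bar h}$.*

*Proof.* A path in $A^\perp$ has no moves at $W$. Each of its vertices $q$ combines with each $a\in A$ to give a state, so $f_h(q)+f_{\bar h}(a)\ge0$. Thus $A^\perp$ lies in the stated product.

Conversely, split the number of particles on a shared edge as $(f_h-m_h)+(f_{\bar h}+m_h)$. Moves in the blocks affect only the first summand, moves in $A$ affect only the second, and both summands stay nonnegative. So the two kinds of moves commute. ∎

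In particular, parallel copies of a block of positive level are blocks with the same support, vector and level.

Call $U$ a *shore* if both $U$ and $V\setminus U$ are nonempty and connected. Each component of the complement of a nonempty connected set is a shore. Suppose $K$ is a block on a shore, of level $1\le j\le n-1$. Then $K$ is saturated, and $K^\perp$ is a block on the opposite shore of level $n-j$. Identifying $h$ with $\bar h$, we have $m(K^\perp)=-m(K)$.

**Lemma 4.2 (gathering).** *Let $L\le K$ be blocks of positive level. There is a block $L'$ with $L\le L'\le K$ that has the support of $L$ and the level of $K$.*

*Proof.* Assume $L\subseteq K$, with supports $W\subseteq U$. Starting in $L$, use moves at $U\setminus W$ to bring every particle of $K$ onto $\Gamma_W$, never removing a particle from an edge incident with $W$. This is possible because $U$ is connected. By Lemma 4.1, the path lies in $L^\perp$. At its endpoint, take the block on $W$ consisting of all the particles of $K$. ∎

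For distinct half-edges $h,a,b$ at one vertex, the *hexagon*
$$h^-b^+a^-h^+b^-a^+$$
is a loop exchanging a particle on $e(h)$ with another on $e(a)$. It lifts to a line whose hyperplanes are pairwise disjoint.

A *factor* is the parallelism class of an unbounded block $K$ on a shore, of level at most $n-1$, such that $A^\perp=K^\perp$ for every convex $A\subseteq K$ with $A\approx K$.

**Lemma 4.3.**

1. *Every block on a shore of level $2\le j\le n-1$ is a factor. Every unbounded block on a shore of level $1$ contains a coarsely dense factor.*
2. *If $K$ is a factor, $B$ is saturated, and $K\preceq B$, then $K\le B$.*
3. *Let $K\le K'$ be factors on the same shore, of level at least $2$. The factors between them correspond bijectively to the integer vectors $m$ with $m(K')\le m\le m(K)$.*

*Proof.* (1) A block of level at least $2$ on $U$ contains hexagon lines at every vertex of $U$. For each $h\in\partial U$, it contains one on which $f_h$ attains $m_h$. A coarsely dense convex subcomplex $A$ is crossed by all the hyperplanes of these lines. So $A$ has support $U$ and $\min_A f_h=m_h$. Apply Lemma 4.1.

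A block $L$ of level $1$ is a tree. If it is unbounded, the union $A$ of its lines is its smallest coarsely dense subtree, and $A$ has connected support. The block of $A^\perp$ containing $L^\perp$ has at least $n-1$ particles, and $A$ uses one. So the other blocks of $A^\perp$ are points, and $A^{\perp\perp}\subseteq L$ is the required factor.

(2) The gate $A=\pi_K(B)$ satisfies $A\approx K$ and $A\le B$. Hence $B^\perp\le A^\perp=K^\perp$, and so $K\le B$.

(3) Distinct parallel copies of $K$ are separated by hyperplanes outside its support. So $K'$ contains exactly one copy. Every intermediate factor has a representative between this copy and $K'$, and this representative is determined by its vector. ∎

Let $\mathcal F$ be the set of factors of level $2\le j\le n-3$. Call a member *exceptional* if it has level $2$ and its support is a single vertex.

**Proposition 4.4.** *If $K\in\mathcal F$ is not exceptional, then $K\times K^\perp$ is bushy.*

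*Proof.* Both $K$ and $K^\perp$ are blocks on a shore $U$ whose level $j$ satisfies either $j\ge3$, or $j=2$ and $|U|\ge2$. By Lemma 2.1, it suffices to find one $\kappa$-tree in any such block $K$.

We construct an isometrically embedded tree satisfying (T1) and two further conditions:

- Every sufficiently long segment has support $U$ and attains $f_h=m_h$ for each $h\in\partial U$.
- Sufficiently distant edges have disjoint dual hyperplanes.

These imply (T2). A hyperplane meeting the hyperplanes of two very distant edges must cross all those of a long intermediate segment. By Lemma 4.1, applied to the hull of that segment, it belongs to $\mathcal H(K^\perp)$.

Suppose first that $|U|=1$. Then $K$ is the universal cover of a finite graph. The maximal leafless subgraph contains the hexagons, and is not a circle because $j\ge3$. In this subgraph, every reduced path extends, by a bounded amount, to one that visits every vertex and ends at a branch vertex. Alternately branching and extending in this way gives the tree.

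Now suppose that $|U|\ge2$. Call an edge of $\Gamma^e$ *internal* if both ends lie in $U$. A *passage* is a reduced sequence of moves at one vertex that starts with all $j$ particles on an internal edge, ends with all of them on an internal edge, and at some moment empties the initial edge. For ends $h\ne h'$ of internal edges at one vertex, $(h^-h'^+)^j$ is a passage. A passage from $e(h)$ back to itself is
$$\sigma_h=h^-a^+(h^-b^+)^{j-1}a^-h^+(b^-h^+)^{j-1},$$
where $a,b$ are two other half-edges at that vertex. A *tour* is a concatenation of passages in which consecutive passages occur at different vertices.

In a tour, the last hyperplane of each passage is disjoint from a hyperplane of the next. Indeed, suppose the first passage ends with $h^+$, raising $f_h$ to $t$. The next passage empties $e(h)$ by lowering $f_{\bar h}$ to $-t$. If these two hyperplanes crossed, some vertex would have $f_h+f_{\bar h}=-1$.

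Tours are geodesic. Otherwise, take a shortest subpath crossing a hyperplane $H$ twice. Every hyperplane between the two crossings crosses $H$, so none is at the same vertex as $H$. The first crossing therefore ends a passage, and the subpath contains the whole next passage. This contradicts the preceding paragraph.

It follows that the last hyperplanes of successive passages are nested. Hyperplanes at a single vertex are also nested along the tour. So if a tour visits every vertex of $U$ at bounded intervals, sufficiently distant edges have disjoint hyperplanes.

Fix an internal edge $e$ with ends $h$ at $v$ and $\bar h$ at $w$. Choose a tour $\tau$ from $e$ to $e$ that visits all of $U$ and whose first and last passages are at $w$. The word $\sigma_h^2$ has exactly one cancellation, so its lift traces a tripod. The paths between the leaves of this tripod are passages at $v$.

Attach a lift of $\tau$ at each leaf, attach a new tripod by a leaf at each far end, and continue. Every segment of the resulting tree is part of a tour, so the tree is isometrically embedded. Between passages, $f_h=m_h$ for all $h\in\partial U$. All the required conditions hold. ∎

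## 5. Quasi-isometries act on factors

In the universal cover of a Salvetti complex, saturated subcomplexes are *standard*: they are lifts of sub-Salvetti complexes. For standard subcomplexes, $\preceq$ and $\le$ coincide.

**Proposition 5.1.** *Let $\phi:X\to Y$ be a quasi-isometry, where $Y$ is either $X$ or the universal cover of a Salvetti complex. For $K\in\mathcal F$, the image $\phi(K)$ is at finite Hausdorff distance from a unique factor, respectively a unique parallelism class of standard subcomplexes. Denote it by $\phi K$.*

*The assignment $K\mapsto\phi K$ preserves order and orthogonality. If $K$ is not exceptional, then $\phi(K^\perp)\approx(\phi K)^\perp$.*

*Proof.* Uniqueness and preservation of order follow from Lemma 4.3(2) and its analogue for standard subcomplexes.

Suppose $K$ is not exceptional. Theorem C gives $Q_1\approx\phi(K)$ and $Q_2\approx\phi(K^\perp)$, which settles the Salvetti case. If $Y=X$, each $Q_i$ is a product of blocks, of which exactly one, $L_i$, is unbounded by Remark 3.2. The block $L$ of $L_2^\perp$ containing $L_1$ lies on a shore, and $L\approx Q_1$ by Theorem C(2). Let $\phi K\subseteq L$ be a coarsely dense factor. Then $L_2\le(\phi K)^\perp\preceq Q_2$, again by Theorem C(2).

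Suppose $K$ is exceptional, with support $\{v\}$. The blocks of level $n-3$ on $V\setminus\{v\}$ contained in $K^\perp$ have coarsely dense union. None is coarsely dense, by Lemma 4.3(2). Choose two distinct ones. They are not parallel, as in the proof of Lemma 4.3(3). Their orthogonal complements are distinct factors $K_1,K_2\ge K$ of level $3$ on $\{v\}$.

The gate $\pi_{K_1}(K_2)$ is saturated with support $\{v\}$, so it is a block. It cannot have level $3$, so it is parallel to $K$. Therefore
$$\phi(K)\approx A:=\pi_{\phi K_1}(\phi K_2).$$
The subcomplex $A$ is saturated, which settles the Salvetti case.

If $Y=X$, then $A$ is a product of blocks and is quasi-isometric to a tree. So it has exactly one unbounded block $A_0$. Each $(\phi K_i)^\perp$ lies in one block of $A_0^\perp$. If these blocks were different, we would have $(\phi K_2)^\perp\le\phi K_1$. This would give $K_2^\perp\le K_1$, which their supports forbid. So both lie in one block $N$, on a shore. Then $A_0\le N^\perp\le A$, and Lemma 4.3(1) provides $\phi K$.

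Preservation of orthogonality is now clear if one of the two factors is not exceptional. If $K,L$ are exceptional and orthogonal, Lemmas 4.2 and 4.3(3) give a factor $L'$ of level $3$ with $L\le L'\le K^\perp$. Then $\phi K\le(\phi L')^\perp\le(\phi L)^\perp$. ∎

We do not claim that self-quasi-isometries preserve levels, or even preserve $\mathcal F$. We use only the following consequence.

> **(∗)** Let $\psi$ be a self-quasi-isometry of $X$, and let $K,K',M\in\mathcal F$. If $\psi K\le M\le\psi K'$, then $\psi^{-1}M$ is a factor between $K$ and $K'$.

## 6. Proof of Theorem A

The implication (3)$\Rightarrow$(2) is [KKP, Theorem A], and (2)$\Rightarrow$(1) is trivial. Suppose $\Gamma$ is not linear, and let $\phi:X\to Y$ be a quasi-isometry to the universal cover of the Salvetti complex of a RAAG $\mathbb A$. We derive a contradiction.

Call a parallelism class of standard subcomplexes *based* if one of its members contains the identity vertex. There are finitely many based classes, exactly one in each $\mathbb A$-orbit. For $a\in\mathbb A$, put $\psi_a=\phi^{-1}a\phi$. Given $K\in\mathcal F$, choose $a$ with $a\cdot\phi K$ based, and define
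$$\rho(K)=\psi_aK.$$
This factor is independent of the choice of $a$, and **$\rho$ has finite image**. In particular, the set
$$\mathcal S=\{K\in\mathcal F:\phi K\text{ is based}\}$$
is finite. Its members are fixed by $\rho$.

**Lemma 6.1.**

1. *On a finite subset of $\mathcal F$ whose members are pairwise comparable or orthogonal, $\rho$ agrees with a single $\psi_a$.*
2. *If $K\in\mathcal S$ has level at least $3$, then $K^\perp\in\mathcal S$.*
3. *If $K\le K'$ belong to $\mathcal S$ and have the same support, every factor between them belongs to $\mathcal S$.*
4. *Let $K_1<K_2$ be members of $\mathcal S$ on a shore $U$, of level at least $3$, with $m(K_1)=m(K_2)+\delta_h$. Then $\mathcal S$ contains a factor $L<K_1$ on $U$ with $m(L)=m(K_1)+\delta_h$.*

*Proof.* (1) The parallel sets of the images in $Y$ meet pairwise. By Helly's property they have a common vertex, which we translate to the identity.

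(2) The orthogonal complement of a based class is based.

(3) Let $L$ be an intermediate factor. By (1), some $\psi_a$ fixes $K,K'$ and sends $L$ to $\rho(L)$. It permutes the finite interval between $K$ and $K'$, so a positive power of $a$ fixes the class $\phi L$. The stabilizer of this class is conjugate to a standard subgroup of $\mathbb A$. Such subgroups are closed under roots, because they are retracts and roots in a RAAG are unique. So $a$ fixes $\phi L$, and $L\in\mathcal S$.

(4) Choose $K_0<K_1$ on $U$ with vector $m(K_1)+\delta_h$, and put $L=\rho(K_0)$. The interval from $K_0$ to $K_2$ has three members. By (1) and (∗), every member of $\mathcal F$ between $L$ and $K_2$ is one of $L,K_1,K_2$.

Suppose the support of $L$ were smaller than $U$. Gathering in $K_1$ and in $K_2$ would give two distinct members of $\mathcal F$ on that smaller support, both between $L$ and $K_2$. This is impossible, so $L$ has support $U$.

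Choose $h'$ with $m_{h'}(L)>m_{h'}(K_1)$. The block between $L$ and $K_1$ with vector $m(K_1)+\delta_{h'}$ belongs to $\mathcal F$, so it equals $L$. Hence $L\in\mathcal S$. If $h'\ne h$, the interval from $L$ to $K_2$ would have four members. Thus $h'=h$. ∎

After replacing $\phi$ by $a\phi$, we may assume that any one family as in (1) lies in $\mathcal S$. There are two cases.

### Case 1: $\Gamma^e$ contains a cycle

A cycle may consist of two parallel edges. Choose a spanning tree and delete one of its edges lying on a fundamental cycle. This gives a shore $U$ with two distinct half-edges $h,h'\in\partial U$.

Call a factor $K\in\mathcal S$ of level $4$ on $U$ a *corner* if $\mathcal S$ contains factors $K_h,K_{h'}<K$ on $U$ with vectors $m(K)+\delta_h$ and $m(K)+\delta_{h'}$.

We may assume that a corner exists. Choose a block of level $2$ inside one of level $4$, with vectors differing by $\delta_h+\delta_{h'}$. Arrange that both lie in $\mathcal S$, and apply Lemma 6.1(3).

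Let $K$ be a corner with vector $m$. We construct a corner with vector
$$m'=m-\delta_h+\delta_{h'}.$$

By Lemma 6.1(2), the factors $K^\perp,K_h^\perp,K_{h'}^\perp$ lie in $\mathcal S$. The first has level $n-4\ge3$. Applying part (4) to $K^\perp<K_h^\perp$ gives $M<K^\perp$ in $\mathcal S$ with vector $-m+\delta_h$. Applying part (3) to $M<K_{h'}^\perp$ gives an intermediate member of $\mathcal S$ with vector $-m'$. Its orthogonal complement $K'\in\mathcal S$ has level $4$ and vector $m'$. Moreover $K_{h'}<K'$, and
$$m(K_{h'})=m'+\delta_h.$$

Next apply part (4) to $K_{h'}<K$. It gives $N<K_{h'}$ in $\mathcal S$ with vector
$$m+2\delta_{h'}=m'+\delta_h+\delta_{h'}.$$
Applying part (3) to $N<K'$ gives a member of $\mathcal S$ below $K'$ with vector $m'+\delta_{h'}$. Thus $K'$ is a corner.

Iterating produces infinitely many members of $\mathcal S$, a contradiction.

### Case 2: $\Gamma^e$ is a tree

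Choose a vertex $c$ of valence $d\ge3$ in $\Gamma^e$. Let $C_1,\dots,C_d$ be the components of $V\setminus\{c\}$, joined to $c$ by edges $e_1,\dots,e_d$. We first record an observation.

> **(†)** Let $M_1,M_2$ be orthogonal factors on $C_1,C_2$, of levels $l_1,l_2$. Every factor $L$ orthogonal to both lies below a block of level $n-l_1-l_2$ on some $C_i$, $i\ge3$, which is also orthogonal to both.

Indeed, the complement of the support of $L$ is connected and contains $C_1\cup C_2$, so it contains $c$. Thus $L$ is supported in some $C_i$ with $i\ge3$. The subcomplex $(M_1\times M_2)^\perp$ is a block of level $n-l_1-l_2$ containing a copy of $L$. Gather its particles onto $\Gamma_{C_i}$, exactly as in Lemma 4.2.

**A sequence of factors.** Put $(j_1,j_2,j_3)=(2,n-5,1)$. In $j_t,e_t,C_t$, read the index $t\in\mathbb Z$ modulo $3$. There is a hexagon line at $c$ through vertices $p_t$ at which the edges $e_t,e_{t+1},e_{t+2}$ hold
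$$j_t+1,\qquad j_{t+1}+1,\qquad j_{t+2}$$
particles. We pass from $p_{t-1}$ to $p_t$ by moving one particle from $e_{t-1}$ to $e_{t+1}$.

Let $K_t$ be the block on $C_t$ through $p_t$ of level $j_t+1$. It has a parallel copy through $p_{t-1}$, so consecutive $K_t$ are orthogonal. Let $J_1,J_2$ be the blocks on $C_1,C_2$ through $p_t$ of levels $j_1,j_2$. Their parallelism classes do not depend on $t$. All these factors lie in $\mathcal F$, because $n\ge7$.

Arrange that $J_1,J_2\in\mathcal S$. For each $t$, the factors $J_1,J_2,K_t,K_{t+1}$ are pairwise comparable or orthogonal. So some self-quasi-isometry $\psi$ fixes $J_1,J_2$ and agrees with $\rho$ on $K_t,K_{t+1}$. In particular, consecutive factors $\rho(K_t)$ are orthogonal.

**Claim.** *The factor $\rho(K_t)$ has level $j_t+1$. Its support is $C_1$, $C_2$, or some $C_i$ with $i\ge3$, according as $t\equiv1,2,0\pmod3$.*

Suppose $t\equiv1$. The factors $K_t,J_2,K_{t-1}$ are pairwise orthogonal, so their images under $\psi$ have disjoint supports. Hence the support of $\psi K_t$ contains $C_1$, and its complement properly contains $C_2$. The only such shore is $C_1$. No factor lies strictly between $J_1$ and $K_t$. By (∗) and Lemma 4.3(3), $\psi K_t$ has level $j_1+1$. The case $t\equiv2$ is the same, using $K_t,J_1,K_{t+1}$.

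Suppose $t\equiv0$. Then $\psi K_t$ is orthogonal to $\psi K_{t+1}$ and $J_2$, which have levels $3$ and $n-5$ on $C_1$ and $C_2$. By (†), we have $\psi K_t\le M$, where $M$ has level $2$ on some $C_i$, $i\ge3$, and is orthogonal to both. Applying (†) to $\psi^{-1}M$ gives
$$K_t\le\psi^{-1}M\le M',$$
where $M'$ also has level $2$ on a branch. Then $K_t$ and $M'$ have the same support and level, so they are equal. Hence $\psi K_t=M$, proving the claim.

**The sequence $\rho(K_t)$ takes infinitely many values.** Let $\mathcal T$ be the tree dual to the hyperplanes at $c$. The number $n_i$ of particles on $C_i$ and its incident edges changes only under moves at $c$, so it is a function on the vertices of $\mathcal T$.

Let $\tau_t\subseteq\mathcal T$ be the image of the parallel set of $\rho(K_t)$. This is a subtree, and consecutive subtrees meet by orthogonality. On $\tau_t$, the branch supporting $\rho(K_t)$ holds at least $j_t+1$ particles. Three consecutive subtrees have no common vertex, since such a vertex would require
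$$3+(n-4)+2=n+1$$
particles. By Helly's property, $\tau_t\cap\tau_{t+2}=\varnothing$.

In fact $\tau_s\cap\tau_t=\varnothing$ whenever $t-s\ge2$. In a counterexample with $t-s$ minimal, we have $t-s\ge3$, and the subtrees
$$\tau_s,\qquad\tau_{s+1},\qquad\tau_{s+2}\cup\dots\cup\tau_t$$
meet pairwise. They therefore have a common vertex. By minimality it lies in $\tau_t$, so $\tau_{s+1}$ meets $\tau_t$. This again contradicts minimality.

Thus $\rho$ has infinite image, a contradiction. Theorem A is proved. ∎

## 7. Proof of Theorem B

Let $F(j)$ be the $j$-braid group of a tripod, a free group of rank $\binom j2$. Adding a particle on a fixed edge embeds each of the corresponding Świątkowski graphs in the next. This makes $F(j)$ a free factor of $F(j+1)$.

For a state of $T_0$, record the numbers $(n_1,n_2,n_3)$ of particles in the three branches, with a star if the centre is occupied. This expresses $B_6(T_0)$ as the fundamental group of a graph of groups with vertex groups
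$$F(n_1)\times F(n_2)\times F(n_3).$$
Each starred vertex is joined to the three vertices obtained by increasing one coordinate. The edge group is the group of the starred vertex. Below, $\{i,j,k\}=\{1,2,3\}$.

The edges at $(3,2,0)^*$, $(2,3,0)^*$ and $(2,2,1)^*$ form a hexagon with three pendant edges. The three subgraphs of this kind meet only at $(2,2,2)$. The fundamental group $H$ of their union is generated by six copies $F_{ij}$ of $F(4)$ and three elements $u_{ij}=u_{ji}$, with relations
$$F_{ij}(2)=F_{ik}(2),\qquad [u_{ij},F_{ij}(2)]=1,\qquad [F_{ij}(a),F_{ji}(b)]=1\quad(a+b\le6).$$
Here $F_{ij}(a)$ is the copy of $F(a)$ in $F_{ij}$, for $2\le a\le4$. The group $H$ is a RAAG, and the symmetric group $\mathfrak S_3$ acts on it by permuting indices.

The rest of the graph consists of three symmetric pieces. One is formed by the edges at
$$(5,0,0)^*,\quad(4,1,0)^*,\quad(4,0,1)^*,\quad(3,1,1)^*.$$
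It is attached at $(4,2,0)$ and $(4,0,2)$ along $F(4)$, and at $(3,2,1)$ and $(3,1,2)$ along $F(3)$. Without these four attaching edges, its fundamental group is $(F(4)\times\mathbb Z)*\mathbb F_9$, where $\mathbb F_r$ is free of rank $r$.

After changing stable letters, we obtain
$$B_6(T_0)\cong G*\mathbb F_{27},$$
where $G$ is a multiple HNN extension of $H$ with two stable letters for each ordered pair $(i,j)$. They induce the canonical isomorphisms
$$F_{ij}\to F_{ik}\qquad\text{and}\qquad F_{ij}(3)\to F_{ik}(3).$$
Let $A$ be the analogous extension in which these letters instead centralize $F_{ij}$ and $F_{ij}(3)$. Then $A$ is a RAAG.

Take the connected six-sheeted cover of the one-vertex graph of groups of $A$ with vertex set $\mathfrak S_3$, in which both edges of type $(i,j)$ run from $\sigma$ to $\sigma\circ(j\,k)$. Re-identify the vertex group at $\sigma$ with $H$ using the automorphism $\sigma$. These edges now identify $F_{\sigma i,\sigma j}$ with $F_{\sigma i,\sigma k}$, and likewise for the copies of $F(3)$. So the same graph of groups is a six-sheeted cover of that of $G$.

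Thus $G$ and $A$ have isomorphic subgroups $G'$ of index six. Both $B_6(T_0)$ and the RAAG $A*\mathbb F_{27}$ then contain $G'*\mathbb F_{162}$ with index six. Finally, $B_6(T_0)$ is not a RAAG, by [FS] or [KKP]. ∎
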